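\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\tmu}{{\tilde{\bm\mu}}}
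\newcommand{\br}{{\mathbf r}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\MB}{\mathcal{M}_{\mathrm B}^{\bmu,\br}}
\newcommand{\dd}{d_{\bmu,\br}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Arithmetic and linear algebra of wild character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Hausel, Mereb and Wong for the weight polynomial of a generic wild character variety. A lemma on rank one perturbations shows that, when counting points over a finite field, each pair of opposite Stokes matrices can be replaced by one arbitrary unipotent matrix. The resulting character sum is a coefficient of an Euler product, which we evaluate by taking its logarithm. The proof uses no Hecke algebras and does not assume the tame case.
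\end{abstract}

\section{Introduction}

\subsection{A generating function}

Let $\calP$ be the set of all partitions and $\calP_n$ the set of those of size $n$. Fix integers $g,r\geq0$. For $\lambda\in\calP$ put
\begin{equation}\label{hook}
\calH^{g,r}_\lambda(z,w):=\prod_{\square\in\lambda}\frac{(-z^{2a}w^{2l})^r(z^{2a+1}-w^{2l+1})^{2g}}{(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2})},
\end{equation}
where $a$ is the arm and $l$ the leg of the box. For $k\geq1$ sets of variables $\x_i=(x_{i1},x_{i2},\dots)$, form the series
\[
\Omega^{g,r}_k(z,w):=\sum_{\lambda\in\calP}\calH^{g,r}_\lambda(z,w)\prod_{i=1}^k\tilde H_\lambda(z^2,w^2;\x_i)
\]
from the modified Macdonald polynomials $\tilde H_\lambda$ of \cite{GH}. The plethystic logarithm of such a series $\Omega$ is determined by
\begin{equation}\label{Log}
\log\Omega=\sum_{\ell\geq1}\frac1\ell\,(\Log\Omega)(z^\ell,w^\ell;x_{ij}^\ell).
\end{equation}
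For $\bmu=(\mu^1,\dots,\mu^k)\in\calP_n^k$, write $\Coeff_\bmu$ for the coefficient of $x^\bmu=\prod_{i,j}x_{ij}^{\mu^i_j}$, and set
\begin{equation}\label{defH}
\HH_{\bmu,r}(z,w):=(-1)^{rn}(z^2-1)(1-w^2)\Coeff_\bmu\Log\Omega^{g,r}_k(z,w).
\end{equation}
Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} showed that a specialization of $\HH_{\bmu,0}$ counts the points of a generic tame character variety. Hausel, Mereb and Wong \cite{HMW} found that the parameter $r$ accounts for irregular singularities. We give a simpler proof of their theorem.

\subsection{Main result}\label{ss:main}

Let $\G=\GL_n$ with $n\geq1$. Let $\T$ be its diagonal torus, and $\U_+$ and $\U_-$ its upper and lower unitriangular subgroups. Take $k,m\geq0$ with $k+m\geq1$, and fix
\begin{itemize}
\item semisimple conjugacy classes $\calC_1,\dots,\calC_k$, whose eigenvalue multiplicities form $\bmu\in\calP_n^k$;
\item matrices $\xi_1,\dots,\xi_m\in\T$, each with $n$ distinct eigenvalues;
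\item positive integers $\br=(r_1,\dots,r_m)$, with sum $r$.
\end{itemize}
Denote the class of $\xi_j$ by $\calC_{k+j}$, and put $\mu^{k+j}=(1^n)$ and $\tmu=(\mu^1,\dots,\mu^{k+m})$. Let $\calU$ be the variety of solutions of
\begin{equation}\label{wild}
\prod_{i=1}^g(A_i,B_i)\;\prod_{i=1}^kX_i\;\prod_{j=1}^mC_j^{-1}\xi_jS^j_{2r_j}\cdots S^j_1C_j=I_n.
\end{equation}
Here $(A,B)=ABA^{-1}B^{-1}$, the matrices $A_i,B_i,C_j$ lie in $\G$, $X_i$ lies in $\calC_i$, and the Stokes matrix $S^j_i$ lies in $\U_+$ for odd $i$ and in $\U_-$ for even $i$. An element $(y,t_1,\dots,t_m)\in\G\times\T^m$ acts on $\calU$ by conjugating $A_i,B_i,X_i$ by $y$, conjugating $S^j_i$ by $t_j$, and sending $C_j$ to $t_jC_jy^{-1}$. Over $\C$, the affine quotient
\[
\MB:=\calU/\!/(\G\times\T^m)
\]
is a wild character variety in the sense of Boalch \cite{Boalch}. Put
\begin{equation}\label{dim}
\dd:=(2g+k-2)n^2-\sum_{i=1}^k\sum_j(\mu^i_j)^2+n(n-1)(m+r)+2.
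\end{equation}
The weight polynomial $WH(\,\cdot\,;q,-1)$ and the genericity condition are recalled in Section~\ref{s:general}.

\begin{theorem}[Hausel--Mereb--Wong]\label{main}
If $(\calC_1,\dots,\calC_{k+m})$ is generic, then
\[
WH(\MB;q,-1)=q^{\dd/2}\,\HH_{\tmu,r}(q^{-1/2},q^{1/2}).
\]
This holds both for compactly supported and for ordinary cohomology.
\end{theorem}

\begin{remark}
Where the conventions of the arXiv version of \cite{HMW} vary, we follow its \S2.2 for $\MB$ and its \S5.2 for $\HH_{\bmu,r}$. The exponent of $q$ is printed there as $\dd$, but it must be half the dimension. For $n=1$, for example, $\MB=(\C^\times)^{2g}$, $\dd=2g$ and $\HH_{\tmu,r}=(z-w)^{2g}$. The rank two weight polynomials in \cite[\S6]{HMW} agree with the statement above; see Section~\ref{s:example}.
\end{remark}

As in \cite{HRV,HLRV,HMW}, we count points over $\F_q$. The difficulty lies in the Stokes matrices. In \cite{HMW} they give rise to the full twist in the Yokonuma--Hecke algebra. To find its eigenvalues, the authors deform a presentation of that algebra, prove an analogue of a theorem of Springer, and match two parametrizations of its simple modules. They then refer to the proof of \cite[Theorem 5.2.3]{HLRV} for the summation over characters.

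We replace all of the Hecke algebra theory by the following statement, proved by linear algebra in Proposition~\ref{coset}:
\begin{center}
\emph{each coset of $\U_+$ in $\GL_n(\F_q)$ contains as many unipotent matrices as elements of $\U_-\U_+$.}
\end{center}
It turns \eqref{wild} into a tame equation with $r$ extra unipotent factors, to which the formula of Frobenius applies. We then evaluate the character sum directly from Green's character table, without sorting the characters into types. The case $m=0$, due to \cite{HLRV}, is proved at the same time.

Several ideas come from earlier work. For cosets of a Borel subgroup, in a general reductive group, the displayed statement is equivalent to a theorem of Kawanaka \cite[\S4]{Kawanaka}, which Lusztig \cite{Lusztig} reproved using Deligne--Lusztig theory. Trinh \cite{Trinh} states it in terms of cosets and explains its relation to the full twist, and the idea of trading the full twist for the unipotent variety is taken from these papers. We need cosets of $\U_+$ in order to keep track of the $\xi_j$. Lemma~\ref{rankone} is a counting form of the pole assignment theorem of control theory; see \cite{Wonham}. The extra unipotent factors are also suggested by an identity of Rodriguez-Villegas \cite[\S5.2]{HMW}, which expresses $\HH_{\bmu,r}$ through $r$ extra Schur functions, and by Letellier's work \cite{Letellier}, in which Schur functions correspond to closures of conjugacy classes. Finally, expansions like \eqref{euler} occur for $r=0$ in \cite[Theorem 3.8.1]{HRV} and \cite{Scognamiglio}. Our contribution is the elementary proof of the coset identity and the short route from it to Theorem~\ref{main}.

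Section~\ref{s:general} collects the geometric facts we use. Section~\ref{s:unipotent} proves the coset identity, and Section~\ref{s:count} carries out the count. Theorem~\ref{main} is deduced in Section~\ref{s:main}, and Section~\ref{s:example} makes it explicit in rank two.

\section{Generalities}\label{s:general}

\subsection{Weight polynomials and counting points}

For a complex variety $X$, with weight filtration $W$ on its cohomology, set
\[
WH(X;q,t):=\sum_{i,j}\dim\Gr^W_iH^j_c(X,\Q)\,q^{i/2}t^j.
\]
The version for ordinary cohomology has $H^j$ in place of $H^j_c$. It appears only in the last paragraph of Section~\ref{s:main}.

\begin{theorem}[Katz, {\cite[Theorem 6.1.2]{HRV}}]\label{katz}
Let $R\subset\C$ be a finitely generated ring and $\mathscr X$ a separated $R$-scheme of finite type. Suppose that $P$ is a polynomial with $|\mathscr X(\F_q)|=P(q)$ for every homomorphism from $R$ to a finite field $\F_q$. Then $WH(\mathscr X_\C;q,-1)=P(q)$.
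\end{theorem}

\subsection{Generic wild character varieties}

For $1\leq i\leq k+m$, let $\alpha_{i1},\alpha_{i2},\dots$ be the distinct eigenvalues of $\calC_i$, numbered so that $\alpha_{ij}$ has multiplicity $\mu^i_j$. Call an array $\nu=(\nu_{ij})$ of non-negative integers with the same index set \emph{balanced} if $\sum_j\nu_{ij}$ is positive and independent of $i$. Write $\alpha^\nu=\prod\alpha_{ij}^{\nu_{ij}}$, and write $\nu\leq\tmu$ if $\nu_{ij}\leq\mu^i_j$ for all $i,j$.

\begin{definition}\label{generic}
The tuple $(\calC_1,\dots,\calC_{k+m})$ is \emph{generic} if $\alpha^\tmu=1$ and $\alpha^\nu\neq1$ for every other balanced $\nu\leq\tmu$.
\end{definition}

This is the eigenvalue form of the condition in \cite[\S2.2]{HMW}, together with the determinant condition stated there, without which $\calU$ is empty. It makes sense over any field containing the $\alpha_{ij}$.

The diagonally embedded scalars act trivially on $\calU$. Let $\overline\G=(\G\times\T^m)/\mathbb G_m$, a connected reductive group. The next lemma is standard, and we repeat the argument of \cite[\S5.1]{HMW}.

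\begin{lemma}\label{free}
For a generic tuple over $\C$, the map $\calU\to\MB$ is a principal $\overline\G$-bundle in the \'etale topology.
\end{lemma}

\begin{proof}
By Luna's theorem \cite{Luna}, the quotient map of a complex affine variety by a reductive group is a principal bundle if all stabilizers are trivial. Suppose that $(y,t_1,\dots,t_m)$ fixes a point of $\calU$. Then $y=C_j^{-1}t_jC_j$ for all $j$, and $y$ commutes with all the matrices $A_i$, $B_i$, $X_i$, $C_j^{-1}\xi_jC_j$ and $C_j^{-1}S^j_iC_j$. Restrict \eqref{wild} to an eigenspace $V\neq0$ of $y$ and take determinants. This gives $\alpha^\nu=1$ for a balanced $\nu\leq\tmu$ with $\sum_j\nu_{ij}=\dim V$. Hence $V=\C^n$, so $y$ is scalar and every $t_j$ equals $y$.
\end{proof}

\section{Unipotent matrices}\label{s:unipotent}

In this section and the next we work over $\F_q$, and $\G$, $\T$, $\U_\pm$ denote groups of $\F_q$-points. Let $\calN\subset\G$ be the set of all unipotent matrices.

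\subsection{Perturbations of rank one}

Let $A$ be an endomorphism of a finite-dimensional $\F_q$-vector space $V$, and let $c\in V^*$. Then
\[
W(A,c):=\bigcap_{i\geq0}\ker(cA^i)
\]
is the largest $A$-stable subspace of $\ker c$. For $v\in V$, we write $vc$ for the endomorphism $u\mapsto c(u)v$.

\begin{lemma}\label{rankone}
Let $W=W(A,c)$. The number of $v\in V$ for which $A+vc$ is unipotent is $|W|$ if $A|_W$ is unipotent, and $0$ otherwise.
\end{lemma}

\begin{proof}
The map $A+vc$ agrees with $A$ on $W$. On $V/W$ it induces $\bar A+\bar v\bar c$, and $W(\bar A,\bar c)=0$. So it suffices to show that exactly one $v$ works when $W=0$. In $\F_q((t^{-1}))$ we have
\[
\frac{\det(t-A-vc)}{\det(t-A)}=1-c(t-A)^{-1}v=1-\sum_{i\geq0}(cA^iv)\,t^{-i-1}.
\]
The characteristic polynomial of $A+vc$ thus determines every $cA^iv$, and therefore $v$. There are exactly $|V|$ monic polynomials of degree $\dim V$, so each occurs once. In particular $(t-1)^{\dim V}$ does.
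\end{proof}

\subsection{Unipotent matrices in a coset}

\begin{proposition}\label{coset}
For every $x\in\G$ we have $|\U_+x\cap\U_-\U_+|=|\U_+x\cap\calN|$.
\end{proposition}

\begin{proof}
Write $x_{(i)}$ for the upper left $i\times i$ block of $x$, and for $1\leq j\leq n$ put
\[
Z_j:=\{x\in\G\;:\;x_{(j)}\text{ is unipotent, and }\det x_{(i)}=1\text{ for all }i>j\}.
\]
Then $Z_n=\calN$. The set $Z_1$ consists of the matrices whose leading principal minors are all $1$, so $Z_1=\U_-\U_+$ by Gaussian elimination. Fix $j<n$, and let $R_j\leq\U_+$ be the subgroup of matrices
\[
\rho(v)=\begin{pmatrix}I_j&v\\0&1\end{pmatrix}\oplus I_{n-j-1},\qquad v\in\F_q^j.
\]
A coset of $\U_+$ is a disjoint union of cosets of $R_j$, so it is enough to prove that $|R_jx\cap Z_j|=|R_jx\cap Z_{j+1}|$ for all $x$.

The leading principal minors of size greater than $j$ are constant on $R_jx$. We may assume that they all equal $1$, since otherwise both intersections are empty. Write
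\[
Y=x_{(j+1)}=\begin{pmatrix}A&b\\c&d\end{pmatrix},\qquad c'=\begin{pmatrix}c&d\end{pmatrix},
\]
where $A=x_{(j)}$. Then
\[
\rho(v)x\in Z_j\iff A+vc\text{ is unipotent},\qquad
\rho(v)x\in Z_{j+1}\iff Y+\begin{pmatrix}v\\0\end{pmatrix}c'\text{ is unipotent}.
\]
For $\varepsilon\in\F_q$, the matrix
\[
Y+\begin{pmatrix}v\\\varepsilon\end{pmatrix}c'=\begin{pmatrix}I_j&v\\0&1+\varepsilon\end{pmatrix}Y
\]
has determinant $1+\varepsilon$, so it can be unipotent only if $\varepsilon=0$. The two numbers to be compared are therefore those given by Lemma~\ref{rankone} for $(A,c)$ and for $(Y,c')$.

Identify $\F_q^j$ with the hyperplane of $\F_q^{j+1}$ where the last coordinate vanishes. On $\ker c=\F_q^j\cap\ker c'$ the maps $Y$ and $A$ agree, so $W(A,c)\subseteq W':=W(Y,c')$. Conversely, $Y$ is invertible and maps $\ker c'$ into $\F_q^j$, so $W'=YW'\subseteq\F_q^j$. Thus $W'$ lies in $\ker c$ and is $A$-stable. Hence $W'=W(A,c)$, the maps $Y$ and $A$ agree on this space, and the two numbers are equal.
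\end{proof}

\section{Counting on wild character varieties}\label{s:count}

We now take the data of \S\ref{ss:main} over $\F_q$, with all eigenvalues $\alpha_{ij}$ in $\F_q^\times$. For $K\subseteq\G$, let $[K]\in\C[\G]$ be the sum of the elements of $K$. If $K$ is stable under conjugation, then $[K]$ is central, and it acts in the representation with character $\chi\in\Irr\G$ by the scalar
\[
\omega_\chi(K):=\frac{1}{\chi(1)}\sum_{x\in K}\chi(x).
\]

\subsection{Counting at higher order poles}

\begin{proposition}\label{pole}
Let $\xi\in\T$ have distinct eigenvalues, and let $\calC$ be its conjugacy class. For every $r\geq1$,
\[
\sum_{C\in\G}C^{-1}\,\xi\,\bigl([\U_-][\U_+]\bigr)^r\,C=|\T|\,[\calC]\,[\calN]^r.
\]
\end{proposition}

\begin{proof}
Put $\pi=[\U_+]/|\U_+|$ and $F=[\U_-][\U_+]=[\U_-\U_+]$. The coefficient of $x$ in $[\U_+][K]$ is $|\U_+x\cap K|$, so Proposition~\ref{coset} says that $\pi F=\pi[\calN]$. Since $[\calN]$ is central, $\pi F^r=\pi[\calN]^r$.

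For $f\in\C[\G]$ write $f^\natural=\sum_CC^{-1}fC$, and note that $(ff')^\natural=(f'f)^\natural$. As $F\pi=F$ and $\pi\xi=\xi\pi$, we get
\[
(\xi F^r)^\natural=(\xi F^r\pi)^\natural=(\xi\pi F^r)^\natural=(\xi\pi)^\natural\,[\calN]^r.
\]
Every matrix in $\xi\U_+$ has the same $n$ distinct eigenvalues as $\xi$, and so lies in $\calC$. The centralizer of $\xi$ is $\T$. Hence $(\xi\pi)^\natural=|\T|\,[\calC]$.
\end{proof}

\begin{corollary}\label{tame}
The number $|\calU(\F_q)|$ is $|\T|^m$ times the number of solutions of
\[
\prod_{i=1}^g(A_i,B_i)\;X_1\cdots X_{k+m}\,N_1\cdots N_r=I_n,\qquad A_i,B_i\in\G,\quad X_i\in\calC_i,\quad N_i\in\calN.
\]
Consequently
\begin{equation}\label{frob}
\frac{|\calU(\F_q)|}{|\G||\T|^m}=\sum_{\chi\in\Irr\G}\left(\frac{|\G|}{\chi(1)}\right)^{2g-2}\omega_\chi(\calN)^r\prod_{i=1}^{k+m}\omega_\chi(\calC_i).
\end{equation}
\end{corollary}

\begin{proof}
Sum the left side of \eqref{wild} in $\C[\G]$ over all values of the unknowns. Apply Proposition~\ref{pole} to each of the last $m$ factors, and take the coefficient of $I_n$. This proves the first statement. The second follows from the formula of Frobenius (see \cite[\S3.1]{HLRV}): for conjugation-stable sets $K_i$, the equation $\prod_{i=1}^g(A_i,B_i)\prod_iY_i=I_n$ with $Y_i\in K_i$ has $|\G|\sum_\chi(|\G|/\chi(1))^{2g-2}\prod_i\omega_\chi(K_i)$ solutions.
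\end{proof}

\subsection{Character values}

We use the notation of \cite{Mac}: $p_\ell$, $e_\ell$, $h_\ell$, $s_\lambda$ and $P_\lambda(\,\cdot\,;t)$ are the power sum, elementary, complete, Schur and Hall--Littlewood functions, $\lambda'$ is the conjugate of $\lambda$, $n(\lambda)=\sum(i-1)\lambda_i$, and $z_\rho$ is the order of the centralizer of a permutation of cycle type $\rho$.

\subsubsection{The specialization $zw=1$}

Let $\sigma_\lambda(q;\x)$ be the image of $s_\lambda$ under $p_\ell\mapsto p_\ell(\x)/(q^\ell-1)$. By \cite[I.3, Example 2]{Mac},
\[
\delta_\lambda(q):=\sigma_\lambda(q;1,0,0,\dots)=s_\lambda(q^{-1},q^{-2},\dots)=\prod_{\square\in\lambda}\frac{q^a}{q^{a+l+1}-1}.
\]
By definition, $\tilde H_\lambda(u,t;\x)$ is the image of $t^{n(\lambda)}J_\lambda(\x;u,t^{-1})$ under $p_\ell\mapsto p_\ell/(1-t^{-\ell})$, where $J_\lambda$ is Macdonald's integral form. Since $J_\lambda(\x;u,u)=s_\lambda(\x)\prod_\square(1-u^{a+l+1})$ by \cite[VI.8]{Mac}, we have
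\begin{equation}\label{specH}
\tilde H_\lambda(q^{-1},q;\x)=\sigma_\lambda(q;\x)/\delta_\lambda(q).
\end{equation}
At $(z,w)=(q^{-1/2},q^{1/2})$, both $(z^{2a+1}-w^{2l+1})^2$ and the denominator in \eqref{hook} become $q^{-2a-1}(q^{a+l+1}-1)^2$, while $z^{2a}w^{2l}$ becomes $q^{l-a}$. Therefore
\begin{equation}\label{spechook}
\calH^{g,r}_\lambda(q^{-1/2},q^{1/2})=\Bigl(q^{|\lambda|}\delta_\lambda(q)^2\Bigr)^{1-g}\left((-1)^{|\lambda|}\frac{\delta_{\lambda'}(q)}{\delta_\lambda(q)}\right)^r.
\end{equation}

\subsubsection{Character table of $\GL_n(\F_q)$}

Let $\Gamma_d$ be the character group of $\F_{q^d}^\times$. Let $\Theta$ be the set of all orbits of size exactly $d$ of $\theta\mapsto\theta^q$ on $\Gamma_d$, for $d=1,2,\dots$. The characters in an orbit $\gamma\in\Theta$ take a common value $\gamma(\alpha)$ at each $\alpha\in\F_q^\times$. Composition with the norm maps identifies the disjoint union of the orbits of size dividing $f$ with $\Gamma_f$. Hence
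\begin{equation}\label{orth}
\sum_{\substack{\gamma\in\Theta,\ \ell\geq1\\|\gamma|\ell=f}}|\gamma|\,\gamma(\alpha)^\ell=\sum_{\theta\in\Gamma_f}\theta(\alpha)=\begin{cases}q^f-1&\text{if }\alpha=1,\\0&\text{otherwise.}\end{cases}
\end{equation}

Take a set of variables $\y_\alpha$ for each $\alpha\in\F_q^\times$. Give the symmetric functions in $\y_\alpha$ the bilinear form for which the $p_\rho$ are orthogonal and $\langle p_\rho,p_\rho\rangle=z_\rho\prod_i(q^{\rho_i}-1)^{-1}$. Give the tensor product of these rings the product form. For $\gamma\in\Theta$ of size $d$, define an algebra homomorphism $F\mapsto F^\gamma$ from symmetric functions to this tensor product by
\[
p_\ell^\gamma=(-1)^{d\ell-1}\sum_{\alpha\in\F_q^\times}\gamma(\alpha)^\ell\,p_{d\ell}(\y_\alpha).
\]
The following is Green's theorem \cite{Green} in the form of \cite[IV.4 and IV (6.8)]{Mac}, restricted to classes whose eigenvalues lie in $\F_q$.

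\begin{theorem}[Green]\label{green}
The irreducible characters $\chi_\Lambda$ of $\G$ are indexed by the maps $\Lambda:\Theta\to\calP$ with $\sum_\gamma|\gamma||\Lambda(\gamma)|=n$. Put $S_\Lambda=\prod_\gamma s_{\Lambda(\gamma)}^\gamma$. If a class $\calC$ has all its eigenvalues in $\F_q$, and $\rho_\alpha$ is the partition formed by the sizes of its Jordan blocks with eigenvalue $\alpha$, then
\[
\frac1{|\G|}\sum_{x\in\calC}\chi_\Lambda(x)=\Bigl\langle S_\Lambda,\ \prod_\alpha q^{-n(\rho_\alpha)}P_{\rho_\alpha}(\y_\alpha;q^{-1})\Bigr\rangle.
\]
\end{theorem}

We need three well-known consequences, which have a common proof. In all products over $\gamma\in\Theta$ below, $d$ stands for $|\gamma|$ and $\lambda$ for $\Lambda(\gamma)$.

\begin{lemma}\label{values}
Let $\chi=\chi_\Lambda$, and let $\calC$ be a semisimple class with distinct eigenvalues $\alpha_j\in\F_q^\times$ of multiplicities $\mu_j$. Then
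\begin{align}
\chi(1)/|\G|&=q^{-\binom n2}\prod_\gamma\delta_\lambda(q^d),\label{degree}\\
\omega_\chi(\calC)&=q^{(n^2-\sum\mu_j^2)/2}\,\Coeff_\mu\prod_\gamma\tilde H_\lambda\bigl(q^{-d},q^d;\gamma(\alpha_1)x_1^d,\gamma(\alpha_2)x_2^d,\dots\bigr),\label{semisimple}\\
\omega_\chi(\calN)&=(-1)^nq^{\binom n2}\prod_\gamma(-1)^{|\lambda|}\frac{\delta_{\lambda'}(q^d)}{\delta_\lambda(q^d)}.\label{unip}
\end{align}
\end{lemma}

\begin{proof}
Expansion in power sums shows that pairing with $\exp\sum_{\alpha,\ell}c_{\alpha,\ell}\,p_\ell(\y_\alpha)/\ell$ is the algebra homomorphism $p_\ell(\y_\alpha)\mapsto c_{\alpha,\ell}/(q^\ell-1)$. We use this twice.

Since $P_{(1^j)}=e_j$ by \cite[III (2.8)]{Mac}, the function paired with $S_\Lambda$ for the class $\calC$ is
\[
\prod_jq^{-\binom{\mu_j}2}e_{\mu_j}(\y_{\alpha_j})=q^{-\sum\binom{\mu_j}2}\Coeff_\mu\exp\sum_{j,\ell}(-1)^{\ell-1}x_j^\ell\,\frac{p_\ell(\y_{\alpha_j})}\ell.
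\]
Pairing with this exponential sends $p_\ell^\gamma$ to $\sum_j(\gamma(\alpha_j)x_j^d)^\ell/(q^{d\ell}-1)$. Thus
\[
\frac1{|\G|}\sum_{x\in\calC}\chi(x)=q^{-\sum\binom{\mu_j}2}\Coeff_\mu\prod_\gamma\sigma_\lambda\bigl(q^d;\gamma(\alpha_1)x_1^d,\gamma(\alpha_2)x_2^d,\dots\bigr).
\]
The case $\calC=\{I_n\}$ is \eqref{degree}. Dividing by \eqref{degree} and using \eqref{specH} gives \eqref{semisimple}.

By \cite[III.4, Example 1]{Mac}, the functions attached to the unipotent classes add up to
\[
\sum_{\rho\in\calP_n}q^{-n(\rho)}P_\rho(\y_1;q^{-1})=h_n(\y_1).
\]
As $S_\Lambda$ is homogeneous of degree $n$, we may pair it instead with $\sum_jh_j(\y_1)=\exp\sum_\ell p_\ell(\y_1)/\ell$. This sends $p_\ell^\gamma$ to $(-1)^{(d-1)\ell}(-1)^{\ell-1}/(q^{d\ell}-1)$. The involution $p_\ell\mapsto(-1)^{\ell-1}p_\ell$ exchanges $s_\lambda$ and $s_{\lambda'}$, so
\[
\frac1{|\G|}\sum_{x\in\calN}\chi(x)=\prod_\gamma(-1)^{(d-1)|\lambda|}\delta_{\lambda'}(q^d).
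\]
Dividing by \eqref{degree} and using $\sum_\gamma d|\lambda|=n$ gives \eqref{unip}.
\end{proof}

\subsection{The counting formula}

\begin{theorem}\label{count}
If $(\calC_1,\dots,\calC_{k+m})$ is generic, with eigenvalues in $\F_q$, then
\[
\frac{q-1}{|\G||\T|^m}\,|\calU(\F_q)|=q^{\dd/2}\,\HH_{\tmu,r}(q^{-1/2},q^{1/2}).
\]
\end{theorem}

\begin{proof}
Keep one variable $x_{ij}$ for each eigenvalue $\alpha_{ij}$, and set the others to zero. Let $\Omega(q;x_{ij})$ and $\sum_\nu V_\nu(q)x^\nu$ be the specializations of $\Omega^{g,r}_{k+m}$ and $\Log\Omega^{g,r}_{k+m}$ at $(z,w)=(q^{-1/2},q^{1/2})$. By \eqref{specH} and \eqref{spechook}, the coefficients of $\Omega$ are rational functions of $q$ whose finite poles are at $0$ or at roots of unity. By \eqref{Log} the same holds for the $V_\nu$, and
\[
\log\Omega(q;x_{ij})=\sum_\nu\sum_{\ell\geq1}\frac1\ell\,V_\nu(q^\ell)\,x^{\ell\nu}.
\]
Only balanced $\nu$ occur, because each term of $\Omega$ has the same degree in every $\x_i$.

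Substitute Lemma~\ref{values} into \eqref{frob} and use \eqref{spechook}. The powers of $q$ outside the products over $\gamma$ have total exponent
\[
(g-1)n^2+r\binom n2+\frac12\sum_{i=1}^{k+m}\Bigl(n^2-\sum_j(\mu^i_j)^2\Bigr)=\frac{\dd}2-1.
\]
So the term of $\chi_\Lambda$ in \eqref{frob} is $(-1)^{rn}q^{\dd/2-1}$ times
\[
\Coeff_\tmu\prod_\gamma\Bigl(\calH^{g,r}_\lambda(q^{-d/2},q^{d/2})\prod_{i=1}^{k+m}\tilde H_\lambda\bigl(q^{-d},q^d;\gamma(\alpha_{i1})x_{i1}^d,\gamma(\alpha_{i2})x_{i2}^d,\dots\bigr)\Bigr).
\]
This coefficient vanishes unless $\sum_\gamma d|\lambda|=n$. We may therefore sum over all finitely supported maps $\Lambda:\Theta\to\calP$, and we find
\begin{equation}\label{product}
\frac{|\calU(\F_q)|}{|\G||\T|^m}=(-1)^{rn}q^{\dd/2-1}\Coeff_\tmu\Pi,\qquad\Pi:=\prod_{\gamma\in\Theta}\Omega\bigl(q^d;\gamma(\alpha_{ij})x_{ij}^d\bigr).
\end{equation}
The product is a well-defined power series, since there are finitely many orbits of each size. Take its logarithm, group the terms according to $f=|\gamma|\ell$, and apply \eqref{orth}:
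\begin{equation}\label{euler}
\log\Pi=\sum_\nu\sum_{\gamma,\ell}\frac{\gamma(\alpha^\nu)^\ell}{\ell}\,V_\nu(q^{|\gamma|\ell})\,x^{|\gamma|\ell\nu}
=\sum_{\nu\,:\,\alpha^\nu=1}\ \sum_{f\geq1}\frac{q^f-1}f\,V_\nu(q^f)\,x^{f\nu}.
\end{equation}
By genericity, the only term on the right whose monomial divides $x^\tmu$ is the one with $\nu=\tmu$ and $f=1$. Exponentiating gives $\Coeff_\tmu\Pi=(q-1)V_\tmu(q)$. By \eqref{product}, the left side of the theorem is thus $(-1)^{rn}q^{\dd/2-1}(q-1)^2V_\tmu(q)$. This equals the right side by \eqref{defH}, because $(z^2-1)(1-w^2)$ specializes to $(q-1)^2/q$.
\end{proof}

\section{Main theorem}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P(q)=q^{\dd/2}\HH_{\tmu,r}(q^{-1/2},q^{1/2})\in\Q(q)$. Choose a finitely generated ring $R\subset\C$ in which the following are units: the $\alpha_{ij}$, the differences $\alpha_{ij}-\alpha_{ij'}$ for $j\neq j'$, and the numbers $\alpha^\nu-1$ for balanced $\nu\leq\tmu$ other than $\tmu$. Every homomorphism $R\to\F_q$ then yields a generic tuple of type $\tmu$ with eigenvalues in $\F_q$.

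Express the condition $X_i\in\calC_i$ by the equations
\[
\prod_j(X_i-\alpha_{ij})=0,\qquad\det(t-X_i)=\prod_j(t-\alpha_{ij})^{\mu^i_j}.
\]
Let $\mathscr U$ be the reduced $R$-scheme defined by these equations and \eqref{wild}. Its complex fibre is $\calU$, and its $\F_q$-points are those counted in Section~\ref{s:count}. The bundle of Lemma~\ref{free} and an \'etale trivialization of it are defined over a finitely generated ring \cite[\S8]{EGA}. After enlarging $R$, we therefore have an affine $R$-scheme $\mathscr M$ of finite type with $\mathscr M_\C=\MB$, and a principal $\overline\G$-bundle $\mathscr U\to\mathscr M$.

By Lang's theorem \cite{Lang}, a torsor under a connected algebraic group over a finite field is trivial. So every fibre of $\mathscr U(\F_q)\to\mathscr M(\F_q)$ has
\[
|\overline\G(\F_q)|=|\G(\F_q)|\,|\T(\F_q)|^m/(q-1)
\]
elements. Theorem~\ref{count} now gives $|\mathscr M(\F_q)|=P(q)$ for every $R\to\F_q$. Such homomorphisms exist for infinitely many $q$, and an element of $\Q(q)$ that takes integer values at infinitely many integers is a polynomial. Theorem~\ref{katz} gives $WH(\MB;q,-1)=P(q)$.

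It remains to treat ordinary cohomology. Boalch shows that a generic $\MB$ is empty or smooth of pure dimension $\dd$ \cite[Corollary 9.9 and \S9, (41)]{Boalch}. By Poincar\'e duality, its weight polynomial for ordinary cohomology is $q^{\dd}P(1/q)$. Now $\calH^{g,r}_\lambda(w,z)=\calH^{g,r}_{\lambda'}(z,w)$ by \eqref{hook}, and $\tilde H_\lambda(t,u;\x)=\tilde H_{\lambda'}(u,t;\x)$ by \cite{GH}. Hence $\HH_{\tmu,r}$ is symmetric in $z$ and $w$, and $q^{\dd}P(1/q)=P(q)$.
\end{proof}

\section{Examples when $n=2$}\label{s:example}

For $n=2$, Proposition~\ref{coset} can be checked at sight. Let $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ have determinant $1$. Then $\rho(v)x$ lies in $\U_-\U_+$ when $a+vc=1$, and is unipotent when $a+vc+d=2$. If $c\neq0$, each equation has one solution. If $c=0$, then $d=a^{-1}$, and each has $q$ solutions for $a=1$ and none otherwise.

Suppose now that all $s=k+m$ classes have type $(1^2)$. The monomial $x^\tmu$ is squarefree, so its coefficients in $\Log\Omega$ and $\log\Omega$ agree. Writing $\calH_\lambda$ for the function \eqref{spechook}, we get
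\[
V_\tmu(q)=(1+q^{-1})^s\,\calH_{(2)}+(1+q)^s\,\calH_{(1^2)}-2^{s-1}\calH_{(1)}^2.
\]
Here $\dd/2-1=4g-4+r+s$, and Theorem~\ref{main} reads
\begin{align*}
WH(\MB;q,-1)={}&(q+1)^s(q^2-1)^{2g-2}(q-1)^{2g}\bigl(1+q^{2g-2+2r+s}\bigr)\\
&-2^{s-1}q^{2g-2+r+s}(q-1)^{4g-2},
\end{align*}
in agreement with \cite[\S6]{HMW}. For $g=0$ and $r+s=4$ the varieties are surfaces, and the formula reduces to $q^2+sq+1$.

\end{document}
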